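\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\defeq}{\coloneqq}
\DeclareMathOperator{\Nm}{N}

\title[Small regulators without Remak's inequality]{Small regulators without Remak's inequality, and the minimum regulators in degree eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a number field of degree $n$, with discriminant $d_K$, regulator $R_K$ and $w_K$ roots of unity.
Friedman's lower bound $R_K/w_K\geq g(1/|d_K|)$ is nearly sharp for the smallest discriminants, but it is
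negative for the large ones. We prove that
\[
R_K/w_K\geq \min\big\{g(1/A),\ g(2^{-3n/2}/A)\big\}
\qquad\text{whenever } 0<A\leq |d_K|.
\]
This replaces the inequalities of Remak and Pohst in the search for the fields of smallest regulator. As a
consequence, the minimum regulator is now known for every signature in degree $8$, and for two more
signatures in degree $9$ it is attained within the existing tables. We also complete the proof of a
conjecture of Katok, Katok and Rodriguez Hertz on the smallest Fried average entropy of a Cartan action.
\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a number field of signature $(r_1,r_2)$ and degree $n=r_1+2r_2$, with discriminant $d_K$,
regulator $R_K$ and $w_K$ roots of unity. Put
\[
\Lambda(s)\defeq \Big(\tfrac12\pi^{-s/2}\Gamma(s/2)\Big)^{r_1}\Big((2\pi)^{-s}\Gamma(s)\Big)^{r_2}
\]
and, for $x>0$,
\[
g(x)\defeq \frac{1}{2\pi i}\int_{2-i\infty}^{2+i\infty}\big(s-\tfrac12\big)\Lambda(s)\,x^{-s/2}\,ds.
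\]
The function $g$ depends only on the signature, and Friedman~\cite{Friedman} proved that
\begin{equation}\label{eq:friedman}
R_K/w_K\geq g(1/|d_K|).
\end{equation}
However, $g(x)$ is negative for small $x$, so that~\eqref{eq:friedman} gives nothing when $|d_K|$ is large.

Our aim is to extend this bound to all large discriminants. The motivation is the problem of finding the
field of smallest regulator in a given signature. In the method of Astudillo, Diaz y Diaz and
Friedman~\cite{ADF}, small discriminants are examined in tables, intermediate ones are excluded
by~\eqref{eq:friedman}, and large ones are excluded by Remak's inequality~\cite{Remak} and its relative
versions, which bound $|d_K|$ in terms of $R_K$. The method succeeds only if the last two ranges overlap.
Lower bounds which depend on the signature alone, such as Zimmert's~\cite{Zimmert}, cannot fill a gap between
them, because they hold also for the minimal field.

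For this reason much work has been devoted to the product $\prod_{i<j}|1-y_i/y_j|$, with
$0<|y_1|\leq\cdots\leq|y_n|$, which enters Remak's inequality. Remak bounded it by $n^{n/2}$. For real $y_i$
the bound $2^{\lfloor n/2\rfloor}$ was proved by Pohst~\cite{Pohst} when $n\leq 11$, and by Battistoni and
Molteni~\cite{BM1} for every $n$. The minimum regulator was found in~\cite{ADF} for the signatures $(0,4)$,
$(8,0)$, $(9,0)$ and for those of degree at most $7$, except $(5,1)$. New estimates for the product then
settled the signature $(5,1)$~\cite{FR} and, with a long computer assisted analysis, the signature
$(6,1)$~\cite{BM2}. In degree $8$ the signatures $(2,3)$ and $(4,2)$ remained open. For $(2,3)$ the bound
$n^{n/2}$ is sharp and still too large~\cite{Battistoni}, so that no estimate for the product can help.

We follow a different route, which involves neither a choice of units nor a discussion of subfields.
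Friedman's bound comes from the vanishing of the derivative of an even function, built from theta series, at
the origin. We show that the duplication formula for theta series controls the same derivative far from the
origin, and this gives the following theorem.

\begin{theorem}\label{th:main}
Let $K$ be any number field of degree $n$, and let $0<A\leq |d_K|$. Then
\[
\frac{R_K}{w_K}\geq \min\Big\{g\Big(\frac1A\Big),\ g\Big(\frac{1}{2^{3n/2}A}\Big)\Big\}.
\]
\end{theorem}

Thus two values of $g$ bound the regulators of all the fields with $|d_K|\geq A$, including the imprimitive
ones and the CM fields. Together with the tables of Battistoni~\cite{Bat23,Bat89} and his computation of the
regulators in those tables~\cite{Battistoni}, this completes the degree $8$.

\begin{corollary}\label{cor:8}
The minimum regulator in signature $(2,3)$ is $0.83140\ldots$, and is attained by the field of discriminant
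$-4286875$. The minimum regulator in signature $(4,2)$ is $2.29779\ldots$, and is attained by the field of
discriminant $15243125$. More precisely,
\[
\begin{array}{lll}
R_K>0.93 & \text{in signature }(2,3) & \text{if } |d_K|\geq 5726300,\\
R_K>2.60 & \text{in signature }(4,2) & \text{if } |d_K|\geq 20829049,\\
R_K>7.48 & \text{in signature }(6,1) & \text{if } |d_K|\geq 79259702.
\end{array}
\]
\end{corollary}

The last line contains the classification proved in~\cite{BM2}. In degree $9$ we obtain the following result.

\begin{corollary}\label{cor:9}
A field of signature $(1,4)$ with $R_K\leq 0.75$ has $|d_K|<39657561$, and a field of signature $(3,3)$ with
$R_K\leq 2.12$ has $|d_K|<146723910$. In both signatures the field of minimum absolute discriminant satisfies
the hypothesis.
\end{corollary}

All the fields below these two bounds are listed in~\cite{Bat89}, hence the two minimum regulators are attained
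in those lists. We have not computed the regulators of the listed fields, which is the only step still needed
to name the minima.

The last application comes from dynamics. Katok, Katok and Rodriguez Hertz~\cite{KKRH} showed that the Fried
average entropy of a Cartan action $\alpha$ of $\Z^{n-1}$ on the $n$-torus, $n\geq 3$, is
\begin{equation}\label{eq:entropy}
h^*(\alpha)=k\,2^{n-1}R_K\binom{2n-2}{n-1}^{-1},
\end{equation}
where $K$ is a totally real field of degree $n$ and $k$ is a positive integer. They conjectured the next
statement~\cite[Conjecture~1]{KKRH} and proved it outside the range $8\leq n\leq 16$. The cases $n=8,9$ follow
from~\cite{ADF}.

\begin{corollary}\label{cor:entropy}
The minimum of $h^*(\alpha)$ over all Cartan actions is $0.330027\ldots$, and is attained by the action
associated with the totally real quartic field of discriminant $725$.
\end{corollary}

\section{Basic inequalities}
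For a Euclidean lattice $L$ and $t>0$ let $\theta_L(t)\defeq\sum_{x\in L}e^{-\pi t|x|^2}$. Our first
inequality comes from the classical duplication formula. The idea of using that formula to obtain inequalities
valid for all lattices is taken from Regev and Stephens-Davidowitz~\cite{RSD}.

\begin{lemma}\label{lem:dup}
For every lattice $L$ and every $t>0$ we have $\theta_L(t)^2\leq\theta_L(2t)\,\theta_L(t/2)$.
\end{lemma}
\begin{proof}
For a coset $c\in L/2L$ let $T_c\defeq\sum_{x\in c}e^{-\pi t|x|^2/2}$. The map $(x,y)\mapsto(x+y,x-y)$ is a
bijection from $L^2$ to the set of pairs of vectors of $L$ which are congruent modulo $2L$, and
$|x+y|^2+|x-y|^2=2|x|^2+2|y|^2$. Hence $\theta_L(t)^2=\sum_c T_c^2$. The Fourier transform of a Gaussian is
positive, so Poisson summation gives $T_c\leq T_0$. Therefore
\[
\theta_L(t)^2\leq T_0\sum_c T_c=\theta_L(2t)\,\theta_L(t/2).\qedhere
\]
\end{proof}

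The second inequality is a standard discriminant bound, and is needed only for the corollaries. From now on
$\fd$ is the different of $K$, and
\[
\delta\defeq\tfrac12\log|d_K|,\qquad \eta\defeq\tfrac n2\log 2,\qquad m\defeq r_1+r_2.
\]

\begin{lemma}\label{lem:disc}
Let $f(x)\defeq 9(\sin x-x\cos x)^2/x^6$ and $c(q)\defeq 4f(\log q)\log q/(1+q)$. Then
\begin{equation}\label{eq:poitou}
2\delta\geq 2.631\,n+0.671\,r_1-7.54+\sum_{\fp}c(\Nm\fp),
\end{equation}
where $\fp$ runs over the prime ideals of $K$. Moreover, $\fd$ is principal if
\begin{equation}\label{eq:principal}
\delta\leq 1.315\,n+0.335\,r_1-1.26.
\end{equation}
\end{lemma}
\begin{proof}
Poitou's unconditional inequality~\cite{Poitou} for Tartar's function $f$ is
\[
2\delta\geq n(\gamma+\log 4\pi-I_1)+r_1(1-I_2)-\frac{12\pi}{5}
+4\sum_{\fp}\sum_{k\geq1}\frac{\log\Nm\fp}{1+\Nm\fp^k}\,f(k\log\Nm\fp),
\]
where $\gamma$ is Euler's constant and
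\[
I_1=\int_0^\infty\frac{1-f(x)}{\sinh x}\,dx<0.4772,\qquad
I_2=\int_0^\infty\frac{1-f(x)}{2\cosh^2(x/2)}\,dx<0.329.
\]
Dropping the terms with $k\geq2$ we get~\eqref{eq:poitou}. The class of $\fd$ is a square by Hecke's
theorem~\cite{Hecke}, so if $\fd$ is not principal the class number $h$ is at least $3$. The Hilbert class field
has signature $(hr_1,hr_2)$ and absolute discriminant $|d_K|^h$. For this field~\eqref{eq:poitou} gives
$2\delta\geq 2.631\,n+0.671\,r_1-7.54/3$, which contradicts~\eqref{eq:principal}.
\end{proof}

\section{Theta series of ideal classes}
In this section we average Lemma~\ref{lem:dup} over the lattices attached to an ideal class. The averages are
those of Hecke. Friedman and Skoruppa~\cite{FS} bounded regulators by averaging a different property of theta
series, namely that $t^{n/2}\theta_L(t)$ is increasing.

For an archimedean place $v$ let $\varphi_v(u)\defeq\exp(-\pi e^{-2u})$ if $v$ is real, and
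$\varphi_v(u)\defeq\exp(-2\pi e^{-u})$ if $v$ is complex. Let $F$ be the convolution of these $m$ functions.
Then
\begin{equation}\label{eq:laplace}
\int_{\R}F(u)e^{-su}\,du=\Lambda(s)\qquad(\operatorname{Re}s>0).
\end{equation}
By inversion, $F$ is real analytic and all its derivatives are $O(e^{\sigma u})$ for every $\sigma>0$. This
justifies the termwise differentiations below. We define
\[
G\defeq F'-\tfrac12F,\qquad\text{so that}\qquad G(u)=g(e^{-2u}),
\]
and
\[
S(u)\defeq\sum_{\fb\in[1]}G(u-\log\Nm\fb)+\sum_{\fb\in[\fd]}G(u-\log\Nm\fb).
\]
Here and below, a sum over an ideal class runs over the integral ideals in that class. Finally, for every class
$\cC$ we set
\[
\Theta_{\cC}(z)\defeq\frac{R_K}{w_K}+\sum_{\fb\in\cC}F(\delta-z-\log\Nm\fb),
\qquad\text{and}\qquad
\Phi(z)\defeq e^{z/2}\big(\Theta_{[1]}(z)+\Theta_{[\fd]}(z)\big).
\]

\begin{lemma}\label{lem:Phi}
The function $\Phi$ is even, and $2\Phi(z)\leq\Phi(z+\eta)+\Phi(z-\eta)$ for every $z\in\R$.
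\end{lemma}
\begin{proof}
Let $\fa$ be a fractional ideal in $\cC^{-1}$. For $y=(y_v)\in\R^m$ let $L(\fa,y)$ be the group $\fa$ with the
quadratic form
\[
|x|^2=\sum_{v\text{ real}}x_v^2\,e^{-2y_v}+2\sum_{v\text{ complex}}|x_v|^2e^{-y_v}.
\]
This lattice has covolume $e^z$ exactly when $y$ belongs to the hyperplane
\[
H_z\defeq\Big\{y\in\R^m\colon \sum_v y_v=\delta-z+\log\Nm\fa\Big\}.
\]
Let $\|x\|_v$ be $|x_v|$ for real $v$ and $|x_v|^2$ for complex $v$. A unit $\varepsilon$ acts on $H_z$ by the
translation $(\log\|\varepsilon\|_v)_v$, which preserves the isometry class of the lattice. The quotient $X_z$
has volume $R_K$ for the measure $dy_1\cdots dy_{m-1}$. For $x\neq0$ we have
$e^{-\pi|x|^2}=\prod_v\varphi_v(y_v-\log\|x\|_v)$. We group the elements $x\neq 0$ according to the ideal
$\fb=x\fa^{-1}$ and unfold the integral, obtaining
\begin{equation}\label{eq:hecke}
\frac1{w_K}\int_{X_z}\theta_{L(\fa,y)}(1)\,dy=\Theta_{\cC}(z).
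\end{equation}
The dual of $L(\fa,y)$ is isometric to $L(\fa^{-1}\fd^{-1},-y)$. Hence Poisson summation gives
$\Theta_{\cC}(z)=e^{-z}\Theta_{[\fd]\cC^{-1}}(-z)$, and $\Phi$ is even.

By Lemma~\ref{lem:dup} and the inequality between arithmetic and geometric means,
\[
2\theta_L(1)\leq e^{\eta/2}\theta_L(2)+e^{-\eta/2}\theta_L(1/2).
\]
Multiplying the quadratic form by $2^{\pm1}$ amounts to a translation of $y$, which maps $X_z$ onto
$X_{z\pm\eta}$ and preserves the measure. Thus~\eqref{eq:hecke} yields
\[
2\Theta_{\cC}(z)\leq e^{\eta/2}\Theta_{\cC}(z+\eta)+e^{-\eta/2}\Theta_{\cC}(z-\eta).
\]
We multiply by $e^{z/2}$ and add the cases $\cC=[1]$ and $\cC=[\fd]$.
\end{proof}

The first identity in the next lemma is Friedman's formula~\cite{Friedman}. The last statement is the key to
Theorem~\ref{th:main}.

\begin{lemma}\label{lem:key}
We have
\begin{equation}\label{eq:identities}
R_K/w_K=S(\delta)\qquad\text{and}\qquad S''(\delta)=S'(\delta).
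\end{equation}
Moreover, for every integer $j\geq0$ the interval $[\delta-j\eta/2-\eta,\ \delta-j\eta/2]$ contains a point $u$
such that $R_K/w_K\geq S(u)$.
\end{lemma}
\begin{proof}
Differentiating the definition of $\Phi$ we find
\begin{equation}\label{eq:derivative}
\Phi'(z)=e^{z/2}\Big(\frac{R_K}{w_K}-S(\delta-z)\Big).
\end{equation}
Since $\Phi$ is even, $\Phi'(0)=\Phi'''(0)=0$, and this gives~\eqref{eq:identities}.

Let $I(z)\defeq\Phi(z+\eta)-\Phi(z)$. Lemma~\ref{lem:Phi} says that $I(z)\geq I(z-\eta)$. By evenness we have
$I(-\eta/2)=0$, and also $I(0)\geq I(-\eta)=-I(0)$, so that $I(0)\geq0$. It follows by induction that
$I(j\eta/2)\geq0$ for every $j\geq0$. By the mean value theorem $\Phi'(z)\geq0$ for some
$z\in[j\eta/2,\,j\eta/2+\eta]$, and by~\eqref{eq:derivative} we can take $u=\delta-z$.
\end{proof}

\section{Properties of the kernels}
The shape of $G$ was determined by Friedman~\cite{FriedmanTP} by means of total positivity. What we need for
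Theorem~\ref{th:main} has a short direct proof.

\begin{lemma}\label{lem:G}
Let $a<b$. Then $G(u)\geq\min\{G(a),G(b)\}$ for $u\in[a,b]$. If $G(b)>0$, then $G(u)>0$ for every $u\leq b$.
\end{lemma}
\begin{proof}
The functions $\varphi_v$ and $\varphi_v'$ are positive and log-concave. Convolution preserves both properties,
so $F$ and $F'$ are positive and log-concave. Hence the quotients $G'/F'=F''/F'-1/2$ and $G/F=F'/F-1/2$ are non
increasing. Thus $G'$ and $G$ can change sign only from positive to negative, and the two claims follow.
\end{proof}

For the last statement of Corollary~\ref{cor:9} we need an upper bound for a regulator. It will come from the
second kernel
\[
J\defeq G+G'-G''.
\]

\begin{lemma}\label{lem:J}
Suppose that $a<b$ and $J(a)<0<J(b)$. Then $J(u)\leq0$ for every $u\leq a$.
\end{lemma}
\begin{proof}
Each kernel $\varphi_v(u-u')$ has the form $e^{x(u)y(u')}$ with $x$ and $y$ increasing, hence it is totally
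positive. Therefore $F(u-u')$ is totally positive too, and a linear combination of four translates of $F$ has
at most three changes of sign~\cite[Ch.~1 and~5]{Karlin}. Replacing derivatives with finite differences we see
that $J$ is a pointwise limit of such combinations, so $J$ has at most three changes of sign.

The transform $\int_{\R}J(u)e^{-su}\,du$ equals $(s-\frac12)(1+s-s^2)\Lambda(s)$. It tends to $-\infty$ as
$s\to0^+$, so $J$ takes negative values on every half-line $[U,+\infty)$. It is negative for large $s$, so $J$
takes negative values on every half-line $(-\infty,U]$: otherwise, $J$ being analytic and not zero, the positive
contribution of $(-\infty,U-1]$ would dominate as $s\to+\infty$. If $J(u)>0$ for some $u<a$, we would then find
the signs $-,+,-,+,-$ in this order, which is impossible.
\end{proof}

The values of $G$ and $J$ are given, up to a negligible error, by a finite sum.

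\begin{lemma}\label{lem:num}
Assume $m\geq5$. Let $W=G$ and $P(s)=s-\frac12$, or $W=J$ and $P(s)=(s-\frac12)(1+s-s^2)$. Let
$s_k\defeq 1+ik/8$. Then
\[
\Big|W(u)-\frac1{16\pi}\sum_{|k|\leq80}P(s_k)\Lambda(s_k)e^{s_ku}\Big|
\leq 10^{-10}\Lambda(\tfrac12)e^{u/2}+10^{-20}\Lambda(2)e^{2u}+200\,e^{u-7.8m}.
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:laplace} and Poisson summation, for every $T>0$ we have
\begin{equation}\label{eq:trapezoid}
\sum_{k\in\Z}e^{-kT}W(u+kT)=\frac1T\sum_{s\in1+(2\pi i/T)\Z}P(s)\Lambda(s)e^{su}.
\end{equation}
We take $T=16\pi$. For $j\leq m$ the derivative $F^{(j)}$ is a convolution of positive functions. Hence for
$j\leq3$ it is positive and increasing, and for every $\sigma>0$
\[
0<F^{(j)}(u)\leq\sigma e^{\sigma u}\int_u^\infty F^{(j)}(x)e^{-\sigma x}\,dx
\leq\sigma^{j+1}\Lambda(\sigma)e^{\sigma u}.
\]
This gives $|W(u)|\leq\Lambda(\frac12)e^{u/2}$ and $|W(u)|\leq31\Lambda(2)e^{2u}$. On the left
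of~\eqref{eq:trapezoid} we use the first bound for $k>0$ and the second for $k<0$, getting the first two error
terms. The reflection formula for $\Gamma$ gives
\[
|\Lambda(1+it)|\leq\Lambda(1)\cosh(\pi t/2)^{-m/2}\leq e^{-m\pi|t|/4}.
\]
Hence the terms omitted on the right contribute at most
$\pi^{-1}e^u\int_{10}^\infty2t^3e^{-m\pi t/4}\,dt$, which is less than the third error term.
\end{proof}

For every entry of the three tables below the resulting error is less than $10^{-5}$. The entries are rounded
in the direction in which they are used.

\section{The procedure}
We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $a\defeq\frac12\log A\leq\delta$ and $b\defeq a+3\eta/2$. The minimum in the statement is
$\mu\defeq\min\{G(a),G(b)\}$, and we may assume that $\mu>0$. Let $u\in[a,b]$. By Lemma~\ref{lem:G} all the
terms of $S(u)$ are positive, and the one coming from the unit ideal is $G(u)\geq\mu$. So it is enough to find
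$u\in[a,b]$ with $R_K/w_K\geq S(u)$.

If $\delta\leq b$ we take $u=\delta$, by~\eqref{eq:identities}. If $\delta>b$ we choose $j\geq1$ such that
$b-\eta/2<\delta-j\eta/2\leq b$. The interval in Lemma~\ref{lem:key} is then contained in $[a,b]$, and it
provides the point $u$.
\end{proof}

The theorem reduces the exclusion of all the discriminants above a given bound to three evaluations of $G$.

\begin{lemma}\label{lem:procedure}
Let $u_1\leq a\leq1.315\,n+0.335\,r_1-1.26$ and $b\geq a+0.52\,n$. If $\delta\geq u_1$, then
\[
R_K\geq\min\{4G(u_1),\ 2G(a),\ 2G(b)\}.
\]
\end{lemma}
\begin{proof}
We may assume that the minimum is positive. Recall that $w_K\geq2$. If $\delta\leq a$ we argue as
in~\cite{ADF}: the different is principal by Lemma~\ref{lem:disc}, so the unit ideal appears in both sums
defining $S$. Then~\eqref{eq:identities} and Lemma~\ref{lem:G} give
$R_K\geq4G(\delta)\geq4\min\{G(u_1),G(a)\}$. If $\delta>a$ we apply Theorem~\ref{th:main} with $A=e^{2a}$.
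Since $3\eta/2<0.52\,n$, Lemma~\ref{lem:G} gives $R_K\geq2\min\{G(a),G(b)\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:8}]
We apply Lemma~\ref{lem:procedure} with $u_1=\frac12\log d_1$ and the following data. The last three columns
contain lower bounds.
\begin{equation}\label{tab:1}
\begin{array}{c|r|r|r|c|c|c}
(r_1,r_2)& \multicolumn{1}{c|}{d_1} & a & b & 4G(u_1) & G(a) & G(b)\\ \hline
(2,3)& 5726300   & 9  & 14 & 0.932 & 0.73 & 3\\
(4,2)& 20829049  & 10 & 15 & 2.604 & 2.7  & 18\\
(6,1)& 79259702  & 11 & 16 & 7.487 & 10   & 85\\
(1,4)& 39657561  & 10 & 15 & 0.752 & 0.59 & 3\\
(3,3)& 146723910 & 11 & 16 & 2.125 & 2.2  & 16
\end{array}
\end{equation}
The first three rows give the three inequalities of the corollary. In these signatures the fields with
$|d_K|\leq d_1$ are listed in~\cite{Bat23,Bat89}. Their regulators were computed, and certified without any
hypothesis, in~\cite[Sec.~2.4 and Table~1]{Battistoni}. The smallest one is $0.83140\ldots$ in signature
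$(2,3)$ and $2.29779\ldots$ in signature $(4,2)$, and in both cases it belongs to the field of minimum absolute
discriminant. These values are below $0.93$ and $2.60$ respectively, so they are the minima over all fields of
those signatures.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:9}]
The first statement follows from Lemma~\ref{lem:procedure} and the last two rows of~\eqref{tab:1}. Now let $K$
be the field of minimum absolute discriminant, so that $|d_K|=29510281$ in signature $(1,4)$ and
$|d_K|=109880167$ in signature $(3,3)$, see~\cite{Bat89}. We have $w_K=2$, and $\fd$ is principal by
Lemma~\ref{lem:disc}. The two identities~\eqref{eq:identities} combine into
\begin{equation}\label{eq:upper}
R_K=4\sum_{\fb\in[1]}J(\delta-\log\Nm\fb).
\end{equation}
By~\eqref{eq:poitou}, the sum $\sum_{\fp}c(\Nm\fp)$ is less than $0.391$ in signature $(1,4)$ and less than
$0.363$ in signature $(3,3)$. On the other hand $c(q)>0.43$ for $q=2,3,4,5,7$, while
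\[
c(8)>0.365,\qquad c(9)>0.309,\qquad c(11)>0.225,\qquad c(13)>0.168.
\]
Hence there is no prime ideal of norm at most $7$, and in signature $(3,3)$ there is none of norm $8$. In
particular, every proper ideal of norm less than $16$ is prime. Moreover, at most one prime ideal has norm $8$,
$9$ or $11$, and at most two have norm $13$. We have the following upper bounds for $J(\delta-\log N)$.
\[
\begin{array}{c|c|c|c|c|c|c}
N & 1 & 8 & 9 & 11 & 13 & 16\\ \hline
(1,4)& 0.1833 & 0.0026 & 0.0015 & 0.0002 & -0.0004 & -0.0008\\
(3,3)& 0.5171 &        & 0.0090 & 0.0042 & \phantom{-}0.0015 & -0.0004
\end{array}
\]
Since $J(\delta)>0.18$ in both cases, Lemma~\ref{lem:J} shows that the terms of~\eqref{eq:upper} with
$\Nm\fb\geq16$ are not positive. Therefore $R_K\leq4(0.1833+0.0026)<0.75$ in signature $(1,4)$, and
$R_K\leq4(0.5171+0.0090+2\cdot0.0015)<2.12$ in signature $(3,3)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:entropy}]
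By~\cite{KKRH} it is enough to consider totally real fields of degree $8\leq n\leq16$. We apply
Lemma~\ref{lem:procedure} with
\[
u_1=1.65\,n-3.8,\qquad a=1.65\,n-1.3,\qquad b=2.17\,n-1.3.
\]
The hypothesis $\delta\geq u_1$ holds for every totally real field, by~\eqref{eq:poitou}. We have the following
lower bounds.
\[
\begin{array}{c|ccccccccc}
n & 8&9&10&11&12&13&14&15&16\\ \hline
2^{-n}G(u_1)& 0.014&0.017&0.021&0.025&0.031&0.039&0.048&0.060&0.075\\
2^{-n}G(a)  & 0.13&0.16&0.19&0.24&0.29&0.36&0.45&0.57&0.71\\
2^{-n}G(b)  & 1&2&3&7&13&24&45&85&160
\end{array}
\]
Thus $R_K\geq0.056\cdot2^n$. Since $\binom{2j}{j}\leq4^j/\sqrt{\pi j}$, formula~\eqref{eq:entropy} gives
$h^*(\alpha)\geq0.112\sqrt{7\pi}>0.52$ in all these dimensions.
\end{proof}

We close with an example. Let $K$ have signature $(2,3)$ and $|d_K|$ close to $e^{32}$, say $\delta=16$. This
is in the range where both classical tools fail. Indeed $G(16)$ is about $-7.5$, while Remak's inequality
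excludes $R_K\leq0.832$ only for $\log|d_K|>32.47$, see~\cite{Battistoni}. Here $\eta=2.772\ldots$, and
Lemma~\ref{lem:key} with $j=3$ provides a point $u$ between $9.06$ and $11.85$ such that $R_K\geq2S(u)$. By
Lemma~\ref{lem:G} and the first row of~\eqref{tab:1} we get $R_K\geq1.46$.

The same signature shows that the tables can be checked with sums much shorter than the one in
Lemma~\ref{lem:num}. For $u_1=\frac12\log5726300$ and $T=4\pi$ the right hand side of~\eqref{eq:trapezoid} is
\[
0.191923\,\big(\tfrac12+2(0.288413+0.062228+0.005884-0.000294-0.000034+\cdots)\big)\approx0.23269.
\]
On the left, the only other term which matters at this precision is
$e^{-4\pi}G(u_1+4\pi)\approx-0.00056$, which is read from the residue of $(s-\frac12)\Lambda(s)e^{su}$ at
$s=0$. Hence $4G(u_1)\approx0.9330$, in agreement with the value $0.93299\ldots$ given in~\cite{Battistoni}.

\begin{thebibliography}{99}

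\bibitem{ADF}
S.~Astudillo, F.~Diaz y Diaz and E.~Friedman, \emph{Sharp lower bounds for regulators of small-degree number
fields}, J. Number Theory \textbf{167} (2016), 232--258.

\bibitem{Bat23}
F.~Battistoni, \emph{The minimum discriminant of number fields of degree $8$ and signature $(2,3)$}, J. Number
Theory \textbf{198} (2019), 386--395.

\bibitem{Bat89}
F.~Battistoni, \emph{On small discriminants of number fields of degree $8$ and $9$}, J. Th\'eor. Nombres
Bordeaux \textbf{32} (2020), 489--501.

\bibitem{Battistoni}
F.~Battistoni, \emph{A conjectural improvement for inequalities related to regulators of number fields}, Boll.
Unione Mat. Ital. \textbf{14} (2021), 609--627; arXiv:1912.08512.

\bibitem{BM1}
F.~Battistoni and G.~Molteni, \emph{Generalization of a Pohst's inequality}, J. Number Theory \textbf{228}
(2021), 73--86; arXiv:2101.06163.

\bibitem{BM2}
F.~Battistoni and G.~Molteni, \emph{Generalized Pohst inequality and small regulators}, Math. Comp.,
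doi:10.1090/mcom/3954; arXiv:2211.16842.

\bibitem{Friedman}
E.~Friedman, \emph{Analytic formulas for the regulator of a number field}, Invent. Math. \textbf{98} (1989),
599--622.

\bibitem{FriedmanTP}
E.~Friedman, \emph{Regulators and total positivity}, Publ. Mat., extra volume (2007), 119--130.

\bibitem{FR}
E.~Friedman and G.~Ram\'irez-Raposo, \emph{Filling the gap in the table of smallest regulators up to degree
$7$}, J. Number Theory \textbf{198} (2019), 381--385.

\bibitem{FS}
E.~Friedman and N.-P.~Skoruppa, \emph{Relative regulators of number fields}, Invent. Math. \textbf{135} (1999),
115--144.

\bibitem{Hecke}
E.~Hecke, \emph{Lectures on the theory of algebraic numbers}, Graduate Texts in Mathematics 77, Springer, 1981.

\bibitem{Karlin}
S.~Karlin, \emph{Total positivity}, Vol.~I, Stanford University Press, 1968.

\bibitem{KKRH}
A.~Katok, S.~Katok and F.~Rodriguez Hertz, \emph{The Fried average entropy and slow entropy for actions of
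higher rank abelian groups}, Geom. Funct. Anal. \textbf{24} (2014), 1204--1228; arXiv:1311.0927.

\bibitem{Pohst}
M.~Pohst, \emph{Regulatorabsch\"atzungen f\"ur total reelle algebraische Zahlk\"orper}, J. Number Theory
\textbf{9} (1977), 459--492.

\bibitem{Poitou}
G.~Poitou, \emph{Sur les petits discriminants}, S\'eminaire Delange--Pisot--Poitou \textbf{18} (1976/77),
exp.~6.

\bibitem{RSD}
O.~Regev and N.~Stephens-Davidowitz, \emph{An inequality for Gaussians on lattices}, SIAM J. Discrete Math.
\textbf{31} (2017), 749--757.

\bibitem{Remak}
R.~Remak, \emph{\"Uber Gr\"ossenbeziehungen zwischen Diskriminante und Regulator eines algebraischen
Zahlk\"orpers}, Compositio Math. \textbf{10} (1952), 245--285.

\bibitem{Zimmert}
R.~Zimmert, \emph{Ideale kleiner Norm in Idealklassen und eine Regulatorabsch\"atzung}, Invent. Math.
\textbf{62} (1981), 367--380.

\end{thebibliography}

\end{document}
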